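\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp almost sure rates of mixing]{Sharp almost sure rates of mixing\\ for random hyperbolic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
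\keywords{Random dynamical systems, Young towers, quenched decay of correlations, intermittency.}

\begin{abstract}
We determine the quenched rate of mixing of a random hyperbolic tower over an arbitrary ergodic base. For a polynomial rate $r_n$, the tower almost surely mixes at rate $O(r_n)$ if and only if its tail is almost surely $O(r_n)$. When the tail is regularly varying we find the leading term of the correlations, which gives a quenched form of the theorem of Sarig and Gou\"ezel. Exponential and stretched exponential tails give rates with the same stretching exponent. As an application we obtain the exact asymptotics of the correlations of a solenoid with random intermittency.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a deterministic system modelled by a tower, the speed of mixing can be read off from the return time $R$. In the polynomial case, Young \cite{Y98,Y99} bounded the correlations by the order of $\sum_{j>n}m\{R>j\}$. Sarig \cite{S02} and Gou\"ezel \cite{G04} then showed that this sum governs the leading term. For random systems one wants the same conclusions along almost every realisation of the noise.

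Random towers go back to Baladi, Benedicks and Maume-Deschamps \cite{BBM02}. Bahsoun, Bose and Ruziboev \cite{BBR19} treated polynomial tails, and Alves, Bahsoun and Ruziboev \cite{ABR22} extended the theory to hyperbolic towers. These papers assume i.i.d.\ noise. From tails of order $n^{-1-a}(\log n)^b$, assumed in both a quenched and an annealed form, they obtain the rate $n^{-a+\eps}$. The bounds in \cite{ABR22} also contain a term measuring diameters of cylinders, which has to be estimated in each example.

Ergodic driving was reached in \cite{ABRV23} for uniformly exponential tails. Korepanov and Lepp\"anen \cite{KL21,KL24} proved polynomial upper bounds without loss for nonstationary expanding systems, including ergodic compositions of intermittent interval maps. In \cite{KL24} they assume a uniform lower bound on the probability of being in the base, and a tail bound $C\max\{1,n-\Theta_jj\}^{-\beta}$ at step $j$, with $\Theta_j$ small. For intermittent maps with mixing noise, moments of the random constant were obtained in \cite{DHL25}. All of these results are upper bounds, and we know of no earlier asymptotic formula for quenched correlations in this setting.

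In this paper we prove a necessary and sufficient condition for polynomial mixing, and an asymptotic formula. The base is only assumed to be ergodic, the tails need no uniformity in $\omega$, and no diameter term appears.

Throughout, $(\Omega,P,\sigma)$ is an invertible ergodic probability preserving system, $M$ is a compact metric space, and the maps $f_\omega\colon M\to M$ are continuous. We write $f^n_\omega=f_{\sigma^{n-1}\omega}\circ\dots\circ f_\omega$. A family of probability measures is \emph{equivariant} if $(f_\omega)_*\mu_\omega=\mu_{\sigma\omega}$ almost surely. Its correlations are
\[
\cC_n(\varphi,\psi,\mu_\omega)=\int(\varphi\circ f^n_\omega)\,\psi\,d\mu_\omega-\int\varphi\,d\mu_{\sigma^n\omega}\int\psi\,d\mu_\omega .
\]
We fix $\eta\in(0,1]$ and take $\varphi,\psi$ in the H\"older space $C^\eta(M)$, with norm $\|\cdot\|_\eta$.

\subsection{Hyperbolic product structures}

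We keep from \cite{ABR22} only the properties that we use. For almost every $\omega$ we are given the following data, all measurable in $\omega$.
\begin{itemize}
\item A Borel set $\Lambda_\omega\subset M$, partitioned into \emph{stable leaves}. The quotient $\bar\Lambda_\omega$ is a standard Borel space with a probability measure $m_\omega$.
\item A nonempty family of subsets $\gamma\subset\Lambda_\omega$, the \emph{unstable leaves}, each meeting every stable leaf exactly once. Each $\gamma$ thus carries a copy $m_\gamma$ of $m_\omega$.
\item A countable mod $0$ partition $\cP_\omega$ of $\Lambda_\omega$ into unions of stable leaves, and a \emph{return time} $R_\omega\colon\cP_\omega\to\{1,2,\dots\}$.
\end{itemize}
We assume that there are constants $D\ge1$, $\beta\in(0,1)$ and $\chi\ge0$ such that the following hold for all $Z\in\cP_\omega$, with $R=R_\omega(Z)$.
\begin{itemize}
\item[(H$_1$)] \emph{Markov}: $f^R_\omega$ maps each stable leaf in $Z$ into a stable leaf of $\Lambda_{\sigma^R\omega}$. For each unstable leaf $\gamma$, it maps $Z\cap\gamma$ bijectively onto an unstable leaf of $\Lambda_{\sigma^R\omega}$.
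\end{itemize}
This induces a bijection $F_Z$ from the quotient of $Z$ onto $\bar\Lambda_{\sigma^R\omega}$. The \emph{separation time} $s(x,y)$ is the number of induced iterates needed to bring $x$ and $y$ into different partition elements.
\begin{itemize}
\item[(H$_2$)] \emph{Stable contraction}: $\dist(f^n_\omega x,f^n_\omega y)\le D\beta^n$ for $x,y$ in one stable leaf and $n\ge0$.
\item[(H$_3$)] \emph{Backward contraction}: for $x,y\in Z\cap\gamma$ and $0\le j\le R$,
\[
\dist(f^j_\omega x,f^j_\omega y)\le D\,e^{\chi(R-j)}\beta^{s(f^R_\omega x,f^R_\omega y)}.
\]
\item[(H$_4$)] \emph{Distortion}: $(F_Z)_*(m_\omega|Z)$ has a positive density $\zeta$ with respect to $m_{\sigma^R\omega}$, and $|\log\zeta(x)-\log\zeta(y)|\le D\beta^{s(x,y)}$.
\end{itemize}

\begin{remark}
The structures of \cite{ABR22} are of this form. Take for $m_\omega$ the normalised Lebesgue measure on a reference leaf; then (H$_4$) is \cite[Lemma 2.1]{ABR22}. Their expansion condition, read as a statement about distances along unstable leaves, gives (H$_3$) with $e^\chi$ a common Lipschitz constant of the maps $f_\omega^{-1}$. When comparing tails with theirs, we take the normalising factors to be bounded away from zero. The case $\chi=0$ is the backward contraction condition of \cite{Y98}.
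\end{remark}

\subsection{Tower extensions}

It is convenient to describe the tower through its orbits. Fix $\omega$. An \emph{excursion} is a pair $(t,Z)$ with $t\in\ZZ$ and $Z\in\cP_{\sigma^t\omega}$. It starts at time $t$ and ends at time $t+R_{\sigma^t\omega}(Z)$. An \emph{itinerary} is a one-sided or two-sided infinite sequence of excursions, each starting when the previous one ends. The starting times are its \emph{visits}, and $V_k$ denotes the first visit in $[k,\infty)$.

Almost every point of $\bar\Lambda_{\sigma^t\omega}$ has an itinerary starting at $t$, and by (H$_3$) the itinerary determines the point. So we regard $m_{\sigma^t\omega}$ as a measure on itineraries. The excursions ending after time $n$ specify a point of the quotient tower over $\sigma^n\omega$. This point is in the base exactly when $n$ is a visit. Put
\[
u_n(\omega)=\sum_{\ell\ge1}m_{\sigma^{-\ell}\omega}\{R_{\sigma^{-\ell}\omega}>n+\ell\}.
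\]
The following two conditions are assumed throughout, for almost every $\omega$.
\begin{itemize}
\item[(A)] \emph{Aperiodicity}: for each $j\ge1$, some time is visited with positive probability both under $m_\omega$, starting at $0$, and under $m_{\sigma^j\omega}$, starting at $j$.
\item[(S)] \emph{Summability}: $u_0(\omega)<\infty$.
\end{itemize}
Condition (A) is weaker than the aperiodicity of \cite{ABR22}. If it fails, two base measures stay mutually singular on the tower forever. Condition (S) says that the tower over $\omega$ has finite measure. It holds when $\iint R_\omega\,dm_\omega\,dP<\infty$, and it implies $u_n(\omega)\to0$.

To control random constants we sometimes use the uniform versions of these conditions, which are (P5) and (P6) of \cite{BBR19}.
\begin{itemize}
\item[(U)] The function $u_0$ is essentially bounded. Moreover, there are $\eps_0>0$ and finitely many integers $t_i$ with $\gcd\{t_i\}=1$ such that $m_\omega\{R_\omega=t_i\}\ge\eps_0$ for all $i$ and almost all $\omega$.
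\end{itemize}

\subsection{Statements of abstract results}

\begin{theorem}\label{th:exist}
For almost every $\omega$ there is a probability measure $\PP_\omega$ on two-sided itineraries with the following properties.
\begin{enumerate}
\item For each $t$, the law under $m_{\sigma^k\omega}$ of the excursions ending after $t$ converges in total variation to their law under $\PP_\omega$, as $k\to-\infty$.
\item Almost every itinerary determines an orbit $(z_j)_{j\in\ZZ}$ in $M$, with $z_{j+1}=f_{\sigma^j\omega}(z_j)$. The laws $\mu_\omega$ of $z_0$ form an equivariant family. For any choice of unstable leaves $\gamma_k\subset\Lambda_{\sigma^{-k}\omega}$, we have $(f^k_{\sigma^{-k}\omega})_*m_{\gamma_k}\to\mu_\omega$ weakly as $k\to\infty$.
\end{enumerate}
\end{theorem}

The physical measures of \cite{ABR22} are built from averages of the same push-forwards. We define the \emph{tail} and the \emph{mixing coefficient} of the tower by
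\[
p_n(\omega)=\PP_\omega\{V_0>n\},\qquad
d_n(\omega)=\sup_{A,B}\,|\PP_\omega(A\cap B)-\PP_\omega(A)\PP_\omega(B)|.
\]
Here $A$ ranges over events determined by the excursions starting before $0$, and $B$ over events determined by the excursions ending after $n$. The choice $A=B=\{V_0>n\}$ gives
\begin{equation}\label{eq:lower}
d_n\ge p_n(1-p_n).
\end{equation}
We shall see that $p_n\le Cu_n$, so any bound on $u_n$ is a bound on $p_n$. Under (U), the quantities $p_n$ and $u_n$ are uniformly comparable, and $1-p_n$ is bounded away from zero.

A positive nonincreasing sequence is \emph{doubling} if $r_n\le Cr_{2n}$ for all $n$. Up to bounded factors, this includes $n^{-a}(\log n)^b$ for all $a>0$ and $b\in\mathbb R$.

\begin{theorem}\label{th:poly}
Let $(r_n)$ be doubling. Then $d_n(\omega)=O(r_n)$ almost surely if and only if $p_n(\omega)=O(r_n)$ almost surely. In that case there is an almost surely finite $C_\omega$ such that, for all $n$ and all $\varphi,\psi\in C^\eta(M)$,
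\[
d_n(\omega)\le C_\omega r_n,\qquad |\cC_n(\varphi,\psi,\mu_\omega)|\le C_\omega\|\varphi\|_\eta\|\psi\|_\eta\,r_n .
\]
If moreover {\rm(U)} holds and $K_\omega=\sup_np_n(\omega)/r_n$, then there is $C>0$ such that
\[
P\{C_\omega>Ct\}\le5\,P\{K_\omega>t\}\quad\text{for all }t\ge1 .
\]
\end{theorem}

By \eqref{eq:lower}, the last estimate is optimal up to constants. It requires no mixing of the base. The next theorem identifies the leading term.

\begin{theorem}\label{th:asym}
Suppose that $p_n(\omega)\sim r_n$ almost surely, where $(r_n)$ is regularly varying. Then $d_n(\omega)\sim r_n$ almost surely. If $\chi=0$, then for almost every $\omega$, uniformly in $\|\varphi\|_\eta,\|\psi\|_\eta\le1$,
\[
\cC_n(\varphi,\psi,\mu_\omega)=\int_{\{V_0>n\}}\Big(\varphi(z_n)-\int\varphi\,d\mu_{\sigma^n\omega}\Big)\Big(\psi(z_0)-\int\psi\,d\mu_\omega\Big)\,d\PP_\omega+o(r_n).
\]
\end{theorem}

For example, suppose that $R_\omega$ is a first return time and that $\varphi,\psi$ are supported in the base. Then the leading term is $p_n(\omega)\int\varphi\,d\mu_{\sigma^n\omega}\int\psi\,d\mu_\omega$, exactly as in \cite{S02,G04}.

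\begin{theorem}\label{th:fast}
Let $h\colon[0,\infty)\to[0,\infty)$ be concave and increasing, with $h(0)=0$ and $h(n)/\log n\to\infty$. Suppose that $u_n(\omega)=O(e^{-h(n)})$ almost surely. Then there are $c>0$ and an almost surely finite $C_\omega$ such that
\[
d_n(\omega)\le C_\omega e^{-ch(n)},\qquad|\cC_n(\varphi,\psi,\mu_\omega)|\le C_\omega\|\varphi\|_\eta\|\psi\|_\eta\,e^{-ch(n)} .
\]
If $h(n)=o(n)$, every $c<1$ is admissible in the first bound, and also in the second when $\chi=0$. If {\rm(U)} holds and $u_n\le Ce^{-h(n)}$ uniformly in $\omega$, then $C_\omega$ can be taken constant.
\end{theorem}

In terms of the return time itself, we obtain the following.

\begin{corollary}\label{cor}
Let $a>0$, $b\ge0$ and $\theta\in(0,1]$. In each case below, $|\cC_n(\varphi,\psi,\mu_\omega)|\le C_\omega\|\varphi\|_\eta\|\psi\|_\eta\,r_n$ for almost every $\omega$ and all $n\ge2$.
\begin{enumerate}
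\item Suppose that $m_\omega\{R_\omega>n\}\le Cn^{-1-a}(\log n)^b$ for $n\ge n_1(\omega)$, with $n_1\in L^1(P)$. Then $r_n=n^{-a}(\log n)^b$. If also {\rm(U)} holds and $P\{n_1>n\}\le Ce^{-cn^\theta}$, then $P\{C_\omega>t\}\le C'e^{-c't^{\theta/a}}$ for some $C',c'>0$.
\item Suppose that $\int m_\omega\{R_\omega>n\}\,dP\le Cn^{-1-a}(\log n)^b$ for $n\ge2$. Then $r_n=n^{-a}(\log n)^{b+1+\eps}$, for any $\eps>0$.
\item Suppose that $\int m_\omega\{R_\omega>n\}\,dP\le Ce^{-cn^\theta}$. Then $r_n=e^{-c'n^\theta}$ for some $c'>0$.
\end{enumerate}
\end{corollary}

\begin{remark}
Either of the two tail hypotheses of \cite[Theorem 1.4]{ABR22} is thus enough by itself to give a better rate than the one stated there. Item (1) removes the loss $n^\eps$ and keeps a stretched exponential tail for $C_\omega$; in \cite{BBR19} the loss was regarded as the price of controlling $C_\omega$. Item (3) gives the rate in \cite[Theorem 1.3(2)]{ABR22} with the same stretching exponent as the tail. In that regime we do not estimate the distribution of $C_\omega$ unless the tails are uniform, and we do not obtain a leading term.
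\end{remark}

The proofs use coupling by repeated attempts, as in \cite{L79,Y99}, and the splitting of regular densities from \cite{KKM19,KL21}. Selecting good instants by the ergodic theorem is also a known device \cite{Bu99,ABRV23}. The main point here is to make attempts only at good times, and to measure their cost by the number of good times they use up. Bad stretches of the environment then cost nothing, and no rate in the ergodic theorem is needed.

\subsection{Application: solenoid with intermittency}

For $\alpha>0$, define a map of $\mathbb S^1=\mathbb R/\ZZ$ by
\[
T_\alpha(x)=\begin{cases}x(1+(2x)^\alpha),&0\le x<1/2,\\ x-2^\alpha(1-x)^{1+\alpha},&1/2\le x<1.\end{cases}
\]
Let $\mathbb D\subset\mathbb C$ be the closed unit disk and $M=\mathbb S^1\times\mathbb D$. Following \cite{ABR22}, set
\[
g_\alpha(x,w)=\big(T_\alpha(x),\ \tfrac1{10}w+\tfrac12e^{2\pi ix}\big).
\]
All these maps fix $z_*=(0,5/9)$. Let $\alpha\colon\Omega\to[\alpha_0,\alpha_1]$ be measurable, with $\alpha_0=\operatorname{ess\,inf}\alpha\in(0,1)$ and $\alpha_1<\infty$, and let $f_\omega=g_{\alpha(\omega)}$. Put
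\[
\cL(y)=\int y^{1-\alpha/\alpha_0}\,dP,\qquad r_n=nY_n^{-1/\alpha_0},
\]
where $Y_n$ is the positive solution of $Y=\alpha_0n\cL(Y)$.

\begin{theorem}\label{th:sol}
Suppose that the variables $\alpha\circ\sigma^k$ are independent, or that $P\{\alpha=\alpha_0\}>0$. Then the system has a structure satisfying {\rm(H$_1$)--(H$_4$)}, {\rm(A)} and {\rm(S)}. There is a constant $\kappa\in(0,\infty)$ such that, for almost every $\omega$ and all $\varphi,\psi\in C^\eta(M)$,
\[
\cC_n(\varphi,\psi,\mu_\omega)=\kappa\,r_n\Big[\Big(\varphi(z_*)-\int\varphi\,d\mu_{\sigma^n\omega}\Big)\Big(\psi(z_*)-\int\psi\,d\mu_\omega\Big)+o(1)\Big].
\]
If $P\{\alpha=\alpha_0\}>0$, then $r_n$ is asymptotic to a multiple of $n^{1-1/\alpha_0}$. If $\alpha$ is uniformly distributed on $[\alpha_0,\alpha_1]$, then
\[
r_n\sim\Big(\frac{\alpha_1-\alpha_0}{\alpha_0^2}\Big)^{1/\alpha_0}n^{1-1/\alpha_0}(\log n)^{1/\alpha_0}.
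\]
\end{theorem}

For the uniform law with $\alpha_1<1$, \cite[Theorem 1.5]{ABR22} gives the upper bound $n^{1-1/\alpha_0+\eps}$. The rate above is attained. Indeed, for $\varphi=\psi=\dist(\cdot,z_*)$ the bracket stays away from zero along a set of times of positive density.

We allow $\alpha_1\ge1$, so most of the maps $T_{\alpha(\omega)}$ may have no absolutely continuous invariant probability measure. Annealed results for interval maps in this range are in \cite{BQT}.

\section{Random hyperbolic towers}

In this section we prove the abstract results. For a fixed $\omega$ we write $\bar\Lambda_t$, $m_t$ and $\cP_t$ for the objects over $\sigma^t\omega$. We write $\PP$ for $\PP_\omega$ and $\EE$ for its expectation. Constants denoted by $C$ do not depend on $\omega$, on $n$ or on the observables.

\subsection{Regular measures}

Let $\vartheta=\beta^\eta$ and $L=(D+1)/(1-\vartheta)$. For a probability measure $\nu=\rho\,m_t$ on $\bar\Lambda_t$, let $|\nu|$ be the least constant such that
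\[
|\log\rho(x)-\log\rho(y)|\le|\nu|\,\vartheta^{s(x,y)}
\]
on a set of full measure. We call $\nu$ \emph{regular} if $|\nu|\le L$. In that case $e^{-L}\le\rho\le e^L$. Any bound on $|\nu|$ is preserved by mixtures and by limits in total variation.

For $Z\in\cP_t$, let $\nu^Z$ be the normalisation of $(F_Z)_*(\nu|Z)$. By (H$_4$) we have $|\nu^Z|\le D+\vartheta|\nu|$. Hence
\begin{equation}\label{eq:cone}
|\nu|\le L+1\implies|\nu^Z|\le L,\qquad|\nu|\le L-1\implies|\nu^Z|\le L-1 .
\end{equation}
Let $\xi=e^{-L}/(L+1)$. A regular measure splits as
\[
\nu=\xi m_t+(1-\xi)\nu',\qquad|\nu'|\le L+1,
\]
because the derivative of $\log(\rho-\xi)$ with respect to $\log\rho$ is at most $(1-\xi e^L)^{-1}=(L+1)/L$.

A \emph{chain} started at $(t,\nu)$, with $\nu$ regular, is the following random process. Toss a coin which shows heads with probability $\xi$. On heads, replace $\nu$ by $m_t$ and call $t$ a \emph{regeneration}. On tails, replace $\nu$ by $\nu'$. Choose $Z\in\cP_t$ according to the new measure $\tilde\nu$, record the excursion $(t,Z)$, and repeat from $(t+R(Z),\tilde\nu^Z)$.

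By \eqref{eq:cone}, all the states of a chain are regular. By induction on the length of cylinders, the recorded itinerary has law $\nu$. Given the history up to arrival at a visit, the rest of the itinerary has a regular law. Given the history up to and including a regeneration at $t$, it has law $m_t$. We use $\bP$ and $\bE$ for probabilities and expectations involving chains.

If a chain starts at or before time $k$, then
\begin{equation}\label{eq:over}
\bP\{V_k>k+j\}\le\sum_{l<k}e^Lm_l\{R>k+j-l\}=e^Lu_j(\sigma^k\omega),
\end{equation}
as we see by summing over the last visit $l<k$.

\subsection{Good times}

We say that $G\subset\ZZ$ is \emph{$(N,\delta)$-good} if every $k\in G$ has a \emph{target} $k^+\in[k,k+N)$ which is visited with probability at least $\delta$ by every chain started at or before $k$.

\begin{lemma}\label{le:good}
\leavevmode
\begin{enumerate}
\item For each $\eps>0$ there are $N$, $\delta$ and $\Omega'\subset\Omega$ with $P(\Omega')>1-\eps$ such that $G=\{k:\sigma^k\omega\in\Omega'\}$ is $(N,\delta)$-good for almost every $\omega$.
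\item Under {\rm(U)} there are $N,\delta$ such that, for almost every $\omega$, the set $\ZZ$ is $(N,\delta)$-good with $k^+=k+N-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Say that $j$ leads to $k$ if $m_j\{k\text{ is a visit}\}>0$. This relation is transitive, since regular measures are equivalent to the reference measures. By (A), any two integers lead to a common one. By induction, so does any finite set of integers.

Choose $l$ such that $e^Lu_l\le1/2$ on a set of measure greater than $1-\eps/2$. Let $k^+(\omega)$ be the least integer to which all of $0,\dots,l$ lead. For $N$ large and $\delta$ small, the set $\Omega'$ on which
\[
e^Lu_l\le\tfrac12,\qquad k^+<N,\qquad\min_{0\le j\le l}m_j\{k^+\text{ is a visit}\}\ge2e^L\delta
\]
has measure greater than $1-\eps$. Let $\omega\in\Omega'$. By \eqref{eq:over}, a chain started at or before $0$ has $V_0\le l$ with probability at least $1/2$. It then visits $k^+$ with conditional probability at least $2\delta$.

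(2) At each visit, each length $t_i$ has conditional probability at least $\eps_1=e^{-L}\eps_0$. Fix $k$. From a visit $l<k-t_1$, the probability that the next visit exceeds $k$ is at most
\[
\theta_l=\min\{1-\eps_1,\ e^Lm_l\{R>k-l\}\}.
\]
By downward induction on $l\le k$, a chain started at $l$ visits $[k-t_1,k]$ with probability at least $\prod_{l\le j<k-t_1}(1-\theta_j)$. Since $1-\theta_j\ge e^{-\theta_j/\eps_1}$, this product is at least $\exp(-e^L\|u_0\|_\infty/\eps_1)$.

Choose $N$ so that every integer $\ge N-1$ is a sum of numbers $t_i$. From a visit in $[k-t_1,k]$, the chain visits $k+N-1$ with probability at least $\eps_1^{N+t_1}$.
\end{proof}

A subset of a good set is good. So, by Egorov's theorem, we may shrink $\Omega'$ slightly to make any given almost sure bound or convergence uniform on $\Omega'$, or on $\sigma^N\Omega'$. By Birkhoff's theorem, $G$ has density $P(\Omega')$ in both time directions.

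We now describe the \emph{attempts}. Let $G$ be good and unbounded above. Consider one chain, or two independent chains, whose starting states may be random. Let $\cG_0$ be the $\sigma$-algebra of the starting states. Let $e_0$ and $H\ge1$ be $\cG_0$-measurable integers, with $e_0$ not earlier than the starting times. For $i\ge1$ define
\begin{itemize}
\item $k_i$, the $H$th element of $G\cap[e_{i-1},\infty)$;
\item $e_i$, the largest value of $V_{k_i+N}$ among the chains, and $W_i=e_i-k_i$;
\item $\cG_i$, the history of each chain up to its arrival at its own $V_{k_i+N}$, excluding the coin tossed there.
\end{itemize}
Given $\cG_{i-1}$, the chains continue independently from regular states at times $\le e_{i-1}$. Thus \eqref{eq:over} gives
\begin{equation}\label{eq:W}
\bP\{W_i>N+j\mid\cG_{i-1}\}\le2e^Lu_j(\sigma^{k_i+N}\omega).
\end{equation}
We use attempts in two ways. In both, $I$ denotes the index of the first success.

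\smallskip
\emph{Coupling.} There are two chains and $H=1$. Attempt $i$ succeeds if both chains regenerate at $k_i^+$. This has conditional probability at least $(\xi\delta)^2$. There is a common regeneration in $[e_0,e_I)$.

\smallskip
\emph{Counting.} There is one chain, started at $e_0$. For a $\cG_0$-measurable integer $J\ge0$, put $H=\lceil2N(J+1)/\delta\rceil$. The first $H$ elements of $G\cap[e_{i-1},\infty)$ have $H'\ge H/N$ distinct targets. Attempt $i$ succeeds if at least $J+1$ of these are visited. The number visited is at most $H'$ and has conditional mean at least $\delta H'$. Hence it is at least $\delta H'/2\ge J+1$ with conditional probability at least $\delta/2$. The $J$th visit after $e_0$ occurs before $e_I$.

\smallskip
In both schemes the outcome of attempt $i$ is $\cG_i$-measurable. Its conditional probability of failure given $\cG_{i-1}$ is at most
\[
q=1-(\xi\delta)^2/2<1 .
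\]
Note also that $G\cap[e_{i-1},e_i)$ consists of $H-1$ points together with $G\cap[k_i,e_i)$.

\begin{lemma}\label{le:soft}
Suppose that $u_j(\sigma^{k+N}\omega)\to0$ as $j\to\infty$, uniformly in $k\in G$. Then there is a function $\epsilon(v)$, tending to $0$ as $v\to\infty$, with the following property. Two independent chains started at or before $s$ have a common regeneration in $[s,t]$ with probability at least $1-\epsilon(\#(G\cap[s,t]))$.
\end{lemma}

\begin{proof}
Use the coupling scheme with $e_0=s$. If there is no common regeneration in $[s,t]$, then $e_I>t$, and so $\sum_{i\le I}W_i\ge\#(G\cap[s,t])$. If this cardinality exceeds $l(N+j)$, then either $I>l$, or $W_i>N+j$ for some $i\le l$. By \eqref{eq:W}, this has probability at most $q^l+2le^L\sup_{k\in G}u_j(\sigma^{k+N}\omega)$. Take $l$ large and then $j$ large.
\end{proof}

\subsection{Equivariant measures}

\begin{proof}[Proof of Theorem \ref{th:exist}]
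Take a good set of positive density to which Lemma \ref{le:soft} applies. Let $k,k'\le s\le t$, and run independent chains from $(k,m_k)$ and $(k',m_{k'})$. Given that their first common regeneration in $[s,t]$ occurs at time $l$, both continue with law $m_l$. Hence the two laws of the excursions ending after $t$ differ by at most $2\epsilon(\#(G\cap[s,t]))$ in total variation. This tends to zero as $s\to-\infty$, so the laws converge.

The limits are consistent as $t$ varies, and Kolmogorov's extension theorem gives $\PP_\omega$. By construction, $\PP_{\sigma\omega}$ is the time shift of $\PP_\omega$.

Fix an unstable leaf over each $\sigma^t\omega$. For a visit $t\le j$, take the point of this leaf whose itinerary is the given one from $t$ onwards, and let $z_j^t$ be its image at time $j$. For visits $t'\le t$, the points $z_t^{t'}$ and $z_t^t$ lie in the same stable leaf. By (H$_2$), the limit $z_j=\lim_{t\to-\infty}z_j^t$ exists, and
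\begin{equation}\label{eq:stable}
\dist(z_j,z_j^t)\le D\beta^{j-t}.
\end{equation}
It does not depend on the choice of leaves. By continuity, $z_{j+1}=f_{\sigma^j\omega}(z_j)$, which gives equivariance.

Finally, start an orbit on any unstable leaf at a time $k\le t\le0$. On $\{V_t\le0\}$, its position at time $0$ is within $D\beta^{-V_t}$ of $z_0^{V_t}$, which is a function of the excursions ending after $t$. Letting $k\to-\infty$ and then $t\to-\infty$ gives the weak convergence.
\end{proof}

Passing to the limit in \eqref{eq:cone}, we obtain the following property.
\begin{itemize}
\item[(R)] Under $\PP$, given a finite string of consecutive excursions ending at time $t$, the itinerary from $t$ onwards has a law $\nu$ with $|\nu|\le L-1$.
\end{itemize}
Passing to the limit in \eqref{eq:over} gives $p_n\le e^Lu_n$. Under (U), every time is a visit with $\PP$-probability at least $\delta$. Hence $1-p_n\ge\delta$, and summing over the last negative visit gives $p_n\ge\delta e^{-L}u_n$.

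\subsection{Quotient dynamics}

We treat $d_n$ and $\cC_n$ together. Let $\Psi$, $\Phi$ and a visit $S$ be given in one of the following two ways.
\begin{itemize}
\item[(I)] For $A,B$ as in the definition of $d_n$, let $\Psi=1_A-\PP(A)$, $\Phi=1_B-\PP(B)$ and $S=V_0$.
\item[(II)] For $\|\varphi\|_\eta,\|\psi\|_\eta\le1$, let
\[
\Psi=\frac1{4D}\Big(\psi(z_0)-\int\psi\,d\mu_\omega\Big),\qquad\Phi=\frac12\Big(\varphi(z_n)-\int\varphi\,d\mu_{\sigma^n\omega}\Big).
\]
Let $S$ be the $J$th visit after $V_0$, where $J=\lceil\chi V_0/\log(1/\beta)\rceil$. Thus $S=V_0$ if $\chi=0$.
\end{itemize}
In both cases $\Psi$ and $\Phi$ have mean zero and are bounded by $1$, and our task is to estimate $\EE[\Psi\Phi]$. The probability measure $\QQ=(1+\Psi)\PP$ satisfies $\QQ\le2\PP$.

\begin{lemma}\label{le:reg}
Under $\QQ$, given $S$, the itinerary from $S$ onwards has a regular law.
\end{lemma}

\begin{proof}
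In case (I), approximate $A$ by events determined by finitely many excursions, and use (R).

In case (II), fix $t<0$. Let $\Psi_t$ be obtained from $\Psi$ by replacing $z_0$ with $z_0^{V_t}$ when $V_t<0$, and let $\Psi_t=0$ otherwise. By \eqref{eq:stable}, $(1+\Psi_t)\PP\to\QQ$ in total variation as $t\to-\infty$. So it suffices to prove the claim for the weight $1+\Psi_t$.

Condition on $V_t$ and on the excursions from $V_t$ to $S$. If $V_t<0$, then $z_0^{V_t}$ is a function of the remaining itinerary $y\in\bar\Lambda_S$. Apply (H$_3$) to the excursion ending at $V_0$. It shows that the points corresponding to $y$ and $y'$ are at distance at most
\[
De^{\chi V_0}\beta^{J+s(y,y')}\le D\beta^{s(y,y')}.
\]
As $|\Psi_t|\le1/2$, the values of $\log(1+\Psi_t)$ at $y$ and $y'$ differ by at most $\vartheta^{s(y,y')}$. Together with (R), this shows that the weighted conditional law is regular. Mixtures of regular laws are regular.
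\end{proof}

Let $X$ and $X'$ be independent two-sided itineraries with laws $\QQ$ and $\PP$. By Lemma \ref{le:reg} and (R), we may generate $X$ from its time $S$ onwards by a chain, and $X'$ from its time $S'=V_0(X')$ onwards by an independent chain. The earlier parts are then drawn from their conditional laws. Let $\tau$ be the first common regeneration, and put $U=\Phi(X)-\Phi(X')$. Then
\[
\EE[\Psi\Phi]=\bE[U].
\]
Given $\tau=t\le n$, both itineraries have law $m_t$ from $t$ onwards. In case (I), $\Phi$ is a function of this part of the itinerary. In case (II) it is within $\frac12D\vartheta^{n-t}$ of such a function, by \eqref{eq:stable}. Therefore, for $k\le n$,
\begin{equation}\label{eq:coupled}
|\bE[U;\tau\le k]|\le D\vartheta^{n-k},\qquad|\EE[\Psi\Phi]|\le2\bP\{\tau>k\}+D\vartheta^{n-k}.
\end{equation}

\subsection{Convergence to equilibrium}

Let $(r_n)$ be doubling, and write $r_x=r_{\lfloor x\rfloor}$ for real $x\ge0$. There is $b_0$ such that
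\begin{equation}\label{eq:doubling}
r_{x/y}\le Cy^{b_0}r_x\quad\text{for all }x\ge0,\ y\ge1 .
\end{equation}
In particular, every exponentially decaying sequence is $O(r_n)$.

\begin{proposition}\label{pr:tau}
Let $G$ be $(N,\delta)$-good, and let $K,n_0\ge1$. Suppose that
\begin{enumerate}
\item $p_j(\omega)\le Kr_j$ and $p_j(\sigma^{k+N}\omega)\le Kr_j$ for all $j\ge0$ and $k\in G$;
\item $\#(G\cap[n/2,n])\ge n/4$ for all $n\ge n_0$.
\end{enumerate}
Then $\bP\{\tau>n\}\le CKr_n$ for all $n\ge2n_0$. The constant $C$ depends only on $N$, $\delta$, $(r_n)$, $\eta$, $D$, $\beta$ and $\chi$.
\end{proposition}

\begin{proof}
Consider either the coupling scheme for $X,X'$ with $e_0=\max\{S,S'\}$, or the counting scheme for $X'$ with $e_0=S'$. Fix $n\ge n_0$ and let
\[
w_i=\#\big(G\cap[k_i,e_i)\cap[0,n]\big).
\]

\emph{Step 1: one expensive attempt.} We claim that, for $0<w\le n$,
\begin{equation}\label{eq:one}
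\bP\{w_i\ge w\text{ for some }i\}\le CK\,\frac nw\,r_{w/4}.
\end{equation}
For $w<8N$ this is trivial. Otherwise let $v=\lfloor w/2\rfloor$, and mark every $v$th element of $G\cap[0,n]$. There are at most $8n/w$ marks.

If $w_i\ge w$, then one of the first $v$ elements of $G\cap[k_i,e_i)$ is marked. Call it $k$; then $k+v<e_i$. One of the itineraries has no visit in $[k_i+N,e_i)$, and hence none in $[k+N,k+v]$. The laws of the itineraries are at most $2\PP$ and $\PP$. So, for a given mark $k$, this has probability at most
\[
3p_{v-N}(\sigma^{k+N}\omega)\le3Kr_{w/4}.
\]
Summing over the marks gives \eqref{eq:one}.

\emph{Step 2: the total cost.} Suppose that $\sum_{i\le I}w_i\ge n/8$. Since $\sum_ll^{-2}<2$, there is $l\ge1$ such that the $l$th largest of $w_1,\dots,w_I$ is at least $n/(16l^2)$. The first index $i$ with $w_i\ge n/(16l^2)$ is a stopping time for $(\cG_i)$, and the $l-2$ attempts following it all fail. By \eqref{eq:one} and \eqref{eq:doubling},
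\[
\bP\Big\{\sum_{i\le I}w_i\ge n/8\Big\}\le\sum_{l\ge1}q^{\max\{l-2,0\}}\,CKl^2\,r_{n/(64l^2)}\le CKr_n .
\]
If $e_0\le n/2$ and $e_I>n$, then $n/4\le IH+\sum_{i\le I}w_i$ by hypothesis (2). Hence
\begin{equation}\label{eq:eI}
\bP\{e_I>n\}\le\bP\{e_0>n/2\}+\bP\{IH\ge n/8\}+CKr_n .
\end{equation}

\emph{Step 3: the tail of $S$.} In case (II), use the counting scheme with $J$ as in the definition of $S$. Then $H\le C(1+V_0)$, so $\bP\{H\ge x\}\le CKr_x$ by hypothesis (1). Thus
\[
\bP\{IH\ge n/8\}\le\sum_{l\ge1}q^{l-1}\,\bP\{H\ge n/(8l)\}\le CKr_n .
\]
By \eqref{eq:eI}, we get $\PP\{S>n\}\le CKr_n$ for $n\ge n_0$. In case (I) this bound is part of hypothesis (1). Since $\QQ\le2\PP$, it also holds for $X$.

\emph{Step 4: the tail of $\tau$.} Use the coupling scheme, for which $H=1$ and $\tau<e_I$. For $n\ge2n_0$, the first term in \eqref{eq:eI} is at most $CKr_n$ by Step 3. The second is at most $q^{n/8-1}\le Cr_n$.
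\end{proof}

\subsection{Decay of correlations}

\begin{proof}[Proof of Theorem \ref{th:poly}]
Necessity follows from \eqref{eq:lower}, since $p_n\to0$.

Conversely, suppose that $K_\omega<\infty$ almost surely. By Lemma \ref{le:good} there is a set $\Omega'$ of measure greater than $3/4$ which yields good times, and on which $K_{\sigma^N\omega}$ is bounded. By Birkhoff's theorem, Proposition \ref{pr:tau} applies for almost every $\omega$, with finite $K$ and $n_0$ depending on $\omega$. Both bounds now follow from \eqref{eq:coupled} with $k=\lfloor n/2\rfloor$.

Now assume (U), and let $C_\omega$ be the least admissible constant. For $t\ge1$, the set $G=\{k:K_{\sigma^{k+N}\omega}\le t\}$ is $(N,\delta)$-good, with $N$ and $\delta$ independent of $t$ and $\omega$. By the maximal ergodic inequality, outside a set of measure at most $5P\{K_\omega>t\}$ we have
\[
K_\omega\le t\qquad\text{and}\qquad\#\{0\le k\le n:k\notin G\}\le(n+1)/4\quad\text{for all }n\ge0.
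\]
For such $\omega$, Proposition \ref{pr:tau} applies with $K=t$ and $n_0=1$. Hence $C_\omega\le Ct$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asym}]
Let $-a\le0$ be the index of $(r_n)$. Replacing $r_n$ by $p_n(\omega)$ for one typical $\omega$, we may assume that $(r_n)$ is nonincreasing, hence doubling. We work in case (I), or in case (II) with $\chi=0$, so that $S=V_0$. All estimates below are uniform in $\Psi$ and $\Phi$. Proposition \ref{pr:tau} gives $\bP\{\tau>n\}=O(r_n)$.

Choose a good set $G$ of positive density such that, as $j\to\infty$,
\[
u_j(\sigma^{k+N}\omega)\to0\quad\text{and}\quad p_j(\sigma^k\omega)/r_j\to1,\qquad\text{uniformly in }k\in G.
\]
Fix $\eps\in(0,1/4)$. For large $n$, choose $k\in G\cap[\eps n,2\eps n]$, and put $n'=\lfloor(1-2\eps)n\rfloor$ and $n''=\lfloor(1-\eps)n\rfloor$. Let $\cA$ be the event that $X$ has no visit in $[0,n]$. Let $\cB\supset\cA$ be the event that it has none in $[k,n']$. Define $\cA'$ and $\cB'$ in the same way for $X'$. Then
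\begin{equation}\label{eq:BA}
\begin{aligned}
\bP(\cB\setminus\cA)+\bP(\cB'\setminus\cA')&\le3\big(p_{n'-k}(\sigma^k\omega)-p_n(\omega)\big)\\
&\le3\big((1-4\eps)^{-a}-1+o(1)\big)r_n .
\end{aligned}
\end{equation}

On the event $\{\tau>n''\}\setminus(\cB\cup\cB')$, three things happen: $\tau\ge k$; both chains have $V_k\le n'$; and there is no common regeneration in $[n',n'']$. The first two are determined by the chains up to their arrivals at $V_k$. By Lemma \ref{le:soft}, this event has probability at most
\begin{equation}\label{eq:twostage}
\bP\{\tau\ge k\}\;\epsilon\big(\#(G\cap[n',n''])\big)=o(r_n).
\end{equation}
Moreover, $\cA\cup\cA'\subset\{\tau>n''\}$ and $\bP(\cA\cap\cA')\le2p_n^2$. We combine \eqref{eq:BA} and \eqref{eq:twostage} with the first bound in \eqref{eq:coupled}, applied at time $n''$. Letting $\eps\to0$, we obtain
\[
\EE[\Psi\Phi]=\bE[U;\cA]+\bE[U;\cA']+o(r_n).
\]
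By independence, $\bE[\Phi(X');\cA]=0$ and $\bE[\Phi(X);\cA']=p_n\EE[\Psi\Phi]=O(r_n^2)$. The two remaining terms give
\[
\bE[\Phi(X);\cA]-\bE[\Phi(X');\cA']=\EE[(1+\Psi)\Phi;V_0>n]-\EE[\Phi;V_0>n].
\]
Therefore
\[
\EE[\Psi\Phi]=\EE[\Psi\Phi;V_0>n]+o(r_n).
\]
In case (II) this is the stated formula. In case (I) it gives $d_n\le p_n+o(r_n)$, and \eqref{eq:lower} gives the opposite bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fast}]
Fix $\eps\in(0,1/8)$. Choose a good set $G$ of density greater than $1-\eps$ such that $u_j(\sigma^{k+N}\omega)\le Ce^{-h(j)}$ for all $k\in G$ and $j\ge0$. For $b\in(0,1)$ and $\lambda>0$, let
\[
h_\lambda(x)=\min\{\lambda x,\,bh(x)\}.
\]
Like $h$, this function is concave and vanishes at $0$, so it is subadditive. We use attempts with $H=1$. By \eqref{eq:W}, $\bP\{W_i=j\mid\cG_{i-1}\}\le Ce^{-h(j)}$. Since $h(j)/\log j\to\infty$, it follows that
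\begin{equation}\label{eq:mgf}
\bE[e^{h_\lambda(W_i)}-1\mid\cG_{i-1}]\le\lambda\,\bE[W_ie^{bh(W_i)}\mid\cG_{i-1}]\le C_1\lambda,
\end{equation}
where $C_1$ depends on $b$ but not on $\lambda$.

We first show that, for some $c_1\in(0,1]$,
\begin{equation}\label{eq:Sfast}
\PP\{S>n\}\le C_\omega e^{-c_1h(n)}.
\end{equation}
If $S=V_0$, this holds with $c_1=1$. Otherwise take $b=1/2$ and $\lambda=h(n)/(2n)$, so that $h_\lambda(x)=\lambda x$ on $[0,n]$. Run one chain from $e_0=V_0$. The times $e_1<e_2<\cdots$ are visits, so $S\le e_J$.

Let $\theta\le1/8$ be small and put $J_n=\lceil\chi\theta n/\log(1/\beta)\rceil$. If $V_0\le\theta n$ and $S>n$, then for large $n$,
\[
W_1+\dots+W_{J_n}\ge\#(G\cap[\theta n,n])\ge n/2 .
\]
By subadditivity, \eqref{eq:mgf} and Markov's inequality, this has probability at most $\exp(C_1\lambda J_n-\lambda n/2)$. For $\theta$ small and $n$ large, this is at most $e^{-\lambda n/4}=e^{-h(n)/8}$. Also $\PP\{V_0>\theta n\}\le C_\omega e^{-\theta h(n)}$, by concavity. So \eqref{eq:Sfast} holds with $c_1=\theta$.

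Now take any $b<c_1$, and fix $\lambda$ with $q+C_1\lambda<1$. Use the coupling scheme with $e_0=\max\{S,S'\}$. By \eqref{eq:Sfast}, $\bE[e^{h_\lambda(e_0)}]\le C_\omega$. By \eqref{eq:mgf}, the conditional expectation of $e^{h_\lambda(W_i)}$ restricted to failure is at most $q+C_1\lambda$. Hence
\[
\bE\Big[\exp\Big(h_\lambda(e_0)+\sum_{i\le I}h_\lambda(W_i)\Big)\Big]\le C_\omega(1+C_1\lambda)\sum_{l\ge1}(q+C_1\lambda)^{l-1}<\infty .
\]
For large $n$, the event $\tau>n$ implies
\[
e_0+\sum_{i\le I}W_i\ge\#(G\cap[0,n])\ge(1-\eps)n.
\]
By subadditivity and concavity, $\bP\{\tau>n\}\le C_\omega e^{-(1-\eps)h_\lambda(n)}$. Then \eqref{eq:coupled} with $k=\lfloor(1-\eps)n\rfloor$ gives
\[
|\EE[\Psi\Phi]|\le C_\omega e^{-(1-\eps)^2h_\lambda(n)}+D\vartheta^{\eps n}.
\]

Since $h(n)\le h(1)n$ for $n\ge1$, the right side is $O(e^{-ch(n)})$ for some $c>0$. If $h(n)=o(n)$, we can take $c=(1-\eps)^2b$, which is arbitrarily close to $1$ when $S=V_0$. Under the uniform hypotheses we can take $G=\ZZ$, and then no constant depends on $\omega$.
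\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $n_2(\omega)=\max\{2,\sup_{\ell\ge1}(n_1(\sigma^{-\ell}\omega)-\ell)\}$. For $n\ge2$,
\[
P\{n_2>n\}\le\sum_{\ell\ge1}P\{n_1>n+\ell\},
\]
so $n_2$ is almost surely finite. For $n\ge n_2(\omega)$ we have $p_n\le e^Lu_n\le Cn^{-a}(\log n)^b$. For smaller $n$ we have $p_n\le1$. Thus $K_\omega\le Cn_2(\omega)^a$, and both claims follow from Theorem \ref{th:poly}.

(2) Here $\int u_n\,dP\le Cn^{-a}(\log n)^b$. Apply Markov's inequality and the Borel--Cantelli lemma along $n=2^j$. Since $u_n$ is monotone in $n$, we get $u_n=O(n^{-a}(\log n)^{b+1+\eps})$ almost surely. Theorem \ref{th:poly} applies.

(3) In the same way, now along all $n$, we get $u_n=O(e^{-c''n^\theta})$ almost surely for every $c''<c$. Theorem \ref{th:fast} applies.
\end{proof}

\section{Solenoid with intermittency}

In this section we prove Theorem \ref{th:sol}. We write $T_\omega^n$ for the random compositions of the circle maps.

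\subsection{Hyperbolic product structure}

Let $\Lambda_\omega=(0,1)\times\mathbb D$, with stable leaves $\{x\}\times\mathbb D$, and let $m_\omega$ be Lebesgue measure on $(0,1)$. The unstable leaves are the graphs of $4$-Lipschitz maps $(0,1)\to\mathbb D$. Each branch of $g_\alpha$ preserves this slope bound, since $T_\alpha'\ge1$ and $4/10+\pi<4$.

The partition is as in \cite[Section 4]{ABR22}. If the orbit of $x$ stays in one half of the circle at times $0,\dots,n-1$ and is in the other half at time $n$, put $R_\omega(x)=n+1$. For each $n\ge1$ this gives two intervals, and $T_\omega^{n+1}$ maps each of them onto $(0,1)$. So (H$_1$) holds, and (H$_2$) is clear. Condition (A) holds because the values $2$ and $3$ both occur.

At time $n-1$ the orbit lies in $[1/4,3/4]$. Hence $(T^R_\omega)'\ge\lambda_0:=1+2^{-\alpha_1}$, and $|x-y|\le\lambda_0^{-s(x,y)}$. Together with $T_\alpha'\ge1$ and the slope bound, this gives (H$_3$) with $\chi=0$.

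We verify the distortion bound directly, since $\alpha_1$ may exceed $1$. By symmetry, consider an orbit with $x_0,\dots,x_{n-1}<1/2<x_n$. Define $\theta\in(0,1)$ by $2^{1+\theta}=2+\alpha_0$. For $v=(2x)^\alpha\in[0,1]$, convexity gives
\[
T_\alpha'(x)=1+(1+\alpha)v\ge(1+v)^{1+\theta}=(T_\alpha(x)/x)^{1+\theta}.
\]
So $dx_n/dx_i\ge(2x_i)^{-1-\theta}$. We also have $T_\alpha''(x)\le C(T_\alpha(x)-x)/x^2$ and $x_{i+1}\le2x_i$. Therefore
\[
\Big|\frac{d}{dx_n}\log(T^n_\omega)'(x_0)\Big|\le C\sum_{i<n}(x_{i+1}-x_i)\,x_i^{\theta-1}\le C\int_0^1x^{\theta-1}\,dx\le C.
\]
For the last step of the excursion, $\log T_\alpha'$ is $\alpha_0$-H\"older on $(1/2,1)$, uniformly in $\alpha$. Thus the densities $\zeta$ in (H$_4$) satisfy
\begin{equation}\label{eq:dist}
|\log\zeta(x)-\log\zeta(y)|\le C|x-y|^{\alpha_0}.
\end{equation}
So (H$_1$)--(H$_4$) hold with $\beta=\max\{1/10,\lambda_0^{-\alpha_0}\}$.

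\subsection{Return times}

Let $\bar x_j(\omega)\in(0,1/2]$ be the preimage of $1/2$ under the left branches of $T_\omega^j$. Then, mod $0$,
\[
\{R_\omega>j+1\}=(0,\bar x_j(\omega))\cup(1-\bar x_j(\omega),1).
\]
As $y\to\infty$, the probability measures $y^{1-\alpha/\alpha_0}dP/\cL(y)$ concentrate where $\alpha$ is close to $\alpha_0$. Hence $\cL$ is slowly varying. It follows that $(Y_n)$ is increasing and regularly varying of index $1$, and that $(r_n)$ has index $1-1/\alpha_0<0$; see \cite[Section 1.5]{BGT}.

The proof of the next lemma follows the recursion in \cite[Section 5]{BBR19}, where sharp asymptotics of the return sets were found for three i.i.d.\ laws.

\begin{lemma}\label{le:xn}
Almost surely, $\bar x_j(\sigma^{-\ell}\omega)\sim\frac12Y_j^{-1/\alpha_0}$ as $j\to\infty$, uniformly in $0\le\ell\le j+1$.
\end{lemma}

\begin{proof}
For $y\ge1$ let $\pi_i(y)=y^{1-\alpha(\sigma^i\omega)/\alpha_0}$. This lies in $(0,1]$ and is nonincreasing in $y$. We claim that for each fixed $c>0$, almost surely and uniformly in $\ell$,
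\begin{equation}\label{eq:lln}
\sum_{-\ell\le i<j-\ell}\pi_i(cY_j)\sim j\cL(Y_j)=Y_j/\alpha_0 .
\end{equation}

In the independent case, the terms have mean $\cL(cY_j)\sim\cL(Y_j)=j^{-o(1)}$. By Hoeffding's inequality, a fixed relative deviation has probability at most $2\exp(-j^{1-o(1)})$. This is summable over $j$ and $\ell$.

Suppose instead that $P\{\alpha=\alpha_0\}>0$. For fixed $y$ and large $j$ we have
\[
1_{\{\alpha=\alpha_0\}}(\sigma^i\omega)\le\pi_i(cY_j)\le\pi_i(y).
\]
Apply Birkhoff's theorem in both time directions to the two bounds, and use $\cL(y)\downarrow P\{\alpha=\alpha_0\}$. This proves \eqref{eq:lln}.

Let $x_i$, $-\ell\le i\le j-\ell$, be the orbit of $\bar x_j(\sigma^{-\ell}\omega)$, and put $y_i=(2x_i)^{-\alpha_0}$. Then $y_{j-\ell}=1$ and $y_{i+1}=y_i(1+\pi_i(y_i)/y_i)^{-\alpha_0}$. By Taylor's formula,
\[
\alpha_0\pi_i(y_i)(1-1/y_i)\le y_i-y_{i+1}\le\alpha_0\pi_i(y_i).
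\]
Fix a rational $\eps\in(0,1)$. Summing the upper bound over the steps with $y_i\ge\eps Y_j$ gives
\[
y_{-\ell}\le\eps Y_j+\alpha_0\sum_i\pi_i(\eps Y_j)=(1+\eps+o(1))Y_j .
\]
In particular $y_i\le2Y_j$ for all $i$, once $j$ is large. Since $\alpha\le\alpha_1$, the number of steps with $y_i\le1/\eps$ is at most some constant $C_\eps$. The lower bound now gives
\[
y_{-\ell}\ge(1-\eps)\alpha_0\Big(\sum_i\pi_i(2Y_j)-C_\eps\Big)=(1-\eps-o(1))Y_j .
\]
Hence $y_{-\ell}\sim Y_j$.
\end{proof}

Since $\alpha_0<1$, the lemma implies (S), and Theorem \ref{th:exist} applies.

\subsection{Asymptotics of the correlations}

Let $\rho_\omega$ be the density on $(0,1)$ of the circle coordinate of $z_0$ under $\PP_\omega$, restricted to the event that $0$ is a visit. It is an $L^1$ limit of sums of derivatives of inverse branches of iterates of the induced map. By \eqref{eq:dist} and uniform expansion, either $\rho_\omega=0$, or $\log\rho_\omega$ is $\alpha_0$-H\"older with a uniform constant.

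So $\rho_\omega$ is uniformly bounded and extends continuously to $[0,1]$. It is symmetric about $1/2$. Since every itinerary has visits, $\bar\rho=\int\rho_\omega(0)\,dP$ is positive.

Summing over the last negative visit and using Lemma \ref{le:xn}, we obtain
\[
p_n(\omega)=2\sum_{\ell\ge1}\int_0^{\bar x_{n+\ell-1}(\sigma^{-\ell}\omega)}\rho_{\sigma^{-\ell}\omega}(x)\,dx\sim\sum_{\ell\ge1}\rho_{\sigma^{-\ell}\omega}(0)\,Y_{n+\ell}^{-1/\alpha_0}.
\]
By Birkhoff's theorem, the $\ell$th partial sum of $\rho_{\sigma^{-i}\omega}(0)-\bar\rho$ is at most $\eps\ell+C_{\eps,\omega}$ in absolute value, for every $\eps>0$. By summation by parts, replacing $\rho_{\sigma^{-\ell}\omega}(0)$ with $\bar\rho$ changes the last sum by at most
\[
\eps\sum_{j>n}Y_j^{-1/\alpha_0}+C_{\eps,\omega}Y_n^{-1/\alpha_0}.
\]
Karamata's theorem gives $\sum_{j>n}Y_j^{-1/\alpha_0}\sim\alpha_0(1-\alpha_0)^{-1}r_n$. Thus, almost surely,
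\[
p_n(\omega)\sim\kappa r_n,\qquad\kappa=\frac{\alpha_0}{1-\alpha_0}\,\bar\rho ,
\]
and Theorem \ref{th:asym} applies.

It remains to evaluate the leading term. Fix $J\ge2$. On $\{V_0>n\}$, a single excursion covers $[0,n]$. The probability that there is such an excursion, and that it starts after $-J$ or ends by $n+J$, is at most
\[
C\sum_{\ell\le J}m_{\sigma^{-\ell}\omega}\{R>n\}+p_n-p_{n+J}=o(r_n).
\]
On the rest of $\{V_0>n\}$, the circle coordinate of $z_i$ is within $\eps_J=\sup_\omega\bar x_{J-1}(\omega)$ of $0$ for all $-J\le i\le n$. Here $\eps_J\to0$ as $J\to\infty$, because $\alpha\le\alpha_1$. By the formula for $g_\alpha$, both $z_0$ and $z_n$ then lie within $C(\eps_J+10^{-J})$ of $z_*$. Letting $n\to\infty$ and then $J\to\infty$ in Theorem \ref{th:asym} gives the formula of Theorem \ref{th:sol}.

Finally, if $P\{\alpha=\alpha_0\}>0$, then $Y_n\sim\alpha_0P\{\alpha=\alpha_0\}\,n$. For the uniform law,
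\[
\cL(y)\sim\frac{\alpha_0}{(\alpha_1-\alpha_0)\log y},\qquad\text{so}\qquad Y_n\sim\frac{\alpha_0^2\,n}{(\alpha_1-\alpha_0)\log n}.
\]
These give the stated forms of $r_n$, and complete the proof of Theorem \ref{th:sol}.

\end{document}
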